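\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\def\C{\mathbb C}
\def\G{\Gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Mt}{\tilde M}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Shears, explicit trivializations and the $\R/\Z$-class of a flat bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

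\begin{abstract}
Antonini, Azzali and Skandalis showed that the Atiyah--Patodi--Singer class of a representation $\alpha\colon\pi_1(M)\to U_n$ in $K^1(M;\R/\Z)$ is obtained by trivializing a flat bundle whose fibre is a $\II$-factor. We give a simpler proof of their theorem. The trivialization, whose existence they deduce from Chern--Weil theory and stable cancellation, is written down by a one-line recursion over an open cover. Independence of the choices, the Chern--Simons formula and the equality with the Atiyah--Patodi--Singer class then follow from a single identity. The recursion also answers their question on explicit trivializations of flat von Neumann bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold, $\G$ its fundamental group, and $E_\alpha$ the flat bundle of a representation $\alpha\colon\G\to U_n$. Modulo $\Z$, the rho invariants of $\alpha$ are computed by a class $[\alpha]_{APS}\in K^1(M;\R/\Z)$, due to Atiyah, Patodi and Singer \cite{APS}. Its definition combines a trivialization of a multiple of $E_\alpha$ with a correction term given by a differential form. They expected von Neumann algebras to provide a more direct description.

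Such a description was found by Antonini, Azzali and Skandalis. They realize $K^1(M;\R/\Z)$ by pairs of vector bundles which are identified after tensoring with a $\II$-factor, and their main result \cite[Prop.~5.2, Thm.~5.4, Cor.~5.5]{AAS} has four parts:
\begin{enumerate}
\item there exist a $\II$-factor $B$, a flat bundle $\cE$ with fibre $B$, a flat isomorphism $v\colon\C^n\otimes\cE\to E_\alpha\otimes\cE$, and a trivialization $\psi$ of $\cE$;
\item the class of $(E_\alpha,\C^n,\psi^{-1}v^{-1}\psi)$ does not depend on $B$, $\cE$, $v$, $\psi$;
\item if $v$ is replaced by an isomorphism $\theta$ which need not be flat, the same class is obtained after adding the Chern--Simons class of $\theta$;
\item this class is $[\alpha]_{APS}$.
\end{enumerate}

The deepest step is the existence of $\psi$. In \cite{AAS} one first shows that $\cE$ is trivial in $K$-theory. This uses the K\"unneth theorem together with either Chern--Weil theory over $B$ or Atiyah's $L^2$-index theorem \cite{At,Sc}. Two cancellation lemmas then give a trivialization after $B$ is replaced by a matrix algebra over $B$. No formula results, and \cite[Rem.~4.2]{AAS} asks for a larger factor over which a flat bundle becomes explicitly trivial.

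The class has since been generalized and applied in \cite{AAS2,Mo,Wi}. There are also other approaches to the underlying $L^2$-index theorem. Chatterji and Mislin \cite{CM} embed $\G$ in an acyclic group, and Kaad and Proietti \cite{KP} use a Chern character in Alexander--Spanier cohomology. These arguments are homological, and we know of no earlier formula for $\psi$.

\medskip
In this note we prove (1)--(4) as follows.
\begin{itemize}
\item We let translations and the shears $a_j\mapsto a_{j+1}a_j$ act on $U_n^{\N}$, and take for $B$ the crossed product. The trivialization is given by a recursion
$$\psi_j=\psi_{j+1}^{-1}\,\sigma_j\,\psi_{j+1},$$
with one step for each set of a finite cover of $M$. The only analytic input in the recursion is that a unitary of a von Neumann algebra has a logarithm. Thus (1) is proved with no $K$-theory, cohomology, index theory or stabilization (Section \ref{sec:triv}).
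\item The Chern--Simons class of $\psi^{-1}\theta\psi$ is that of $\theta$, because the contributions of $\psi$ and $\psi^{-1}$ cancel. This gives (2), (3) and (4) together, with no need to tensor different choices of $\cE$ or to treat (2) separately (Section \ref{sec:class}).
\end{itemize}
The K\"unneth theorem and the Chern character enter only through the facts needed to \emph{state} (2)--(4): the group $K^1(M;\R/\Z)$ does not depend on the factor, and $\Ch_\tau$ is an isomorphism.

\medskip
Several ingredients are borrowed. The tautological unitary $v$ is that of \cite{AAS}. The shear is the map behind Fell's absorption principle. The relations satisfied by successive shears are those of Berrick's binate towers \cite{Be}, which are close to the mitoses of Baumslag, Dyer and Heller \cite{BDH}. Such towers produce acyclic groups, so the nearest precedent for Section \ref{sec:triv} is \cite{CM}. Section \ref{sec:class} is a shortened form of the transgression argument in \cite[Sec.~5]{APS} and \cite[Sec.~5]{AAS}; see also \cite[Sec.~3]{Mo}. Our contribution is the recursion of Proposition \ref{prop:triv} and the factor to which we apply it.

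\section{Preliminaries}

This section fixes the notation and recalls the objects that occur in the theorem.

\subsection{Flat bundles}\label{sec:flat}

The group $\G$ acts on the left on the universal cover $\Mt$. Let $B$ be a von Neumann algebra. A homomorphism $\rho\colon\G\to GL_n(B)$ defines the flat bundle $\Mt\times_\rho B^n$. Its sections are the maps $f\colon\Mt\to B^n$ with $f(gx)=\rho(g)f(x)$, and its connection is $d$. An isomorphism from the bundle of $\rho$ to that of $\rho'$ is a norm continuous map $a\colon\Mt\to GL_n(B)$ such that
$$a(gx)=\rho'(g)\,a(x)\,\rho(g)^{-1}\qquad(g\in\G,\ x\in\Mt).$$
We write $a\colon\rho\to\rho'$. It is \emph{flat} if it is constant, and it is a \emph{trivialization} if $\rho=1$.

We regard $M_n(\C)$ and $B$ as commuting subalgebras of $M_n(B)$. If $\cE$ is the bundle of $u\colon\G\to GL_1(B)$, then $E_\alpha\otimes B$, $\C^n\otimes\cE$ and $E_\alpha\otimes\cE$ are the bundles of $\alpha$, $u$ and $\alpha u$. A trivialization $\psi\colon\Mt\to GL_1(B)$ of $\cE$ commutes with $\alpha$. So the same map is both an isomorphism $1\to u$ and an isomorphism $\alpha\to\alpha u$. Hence every $\theta\colon u\to\alpha u$ yields an isomorphism
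\begin{equation}\label{eq:w}
\psi^{-1}\theta\psi\colon\quad 1\xrightarrow{\ \psi\ }u\xrightarrow{\ \theta\ }\alpha u\xrightarrow{\ \psi^{-1}}\alpha .
\end{equation}

\subsection{Chern--Simons classes}

Let $B$ be a finite factor with normalized trace $\tau$, extended to $M_n(B)$ as $\mathrm{Tr}\otimes\tau$. A connection $\nabla$ on a bundle with fibre $B^n$ has a Chern form $\tau(\exp(\nabla^2/2\pi i))$, which is closed (see \cite{Sc}). A segment $\nabla_t=(1-t)\nabla_0+t\nabla_1$ defines a connection over $[0,1]\times M$. Integrating its Chern form along $[0,1]$ gives
$$\CS(\nabla_1;\nabla_0)=\frac1{2\pi i}\int_0^1\tau\big(\dot\nabla_t\exp(\nabla_t^2/2\pi i)\big)\,dt .$$
For a smooth isomorphism $a\colon\rho\to\rho'$, take $\nabla_0=d$ and $\nabla_1=a^*d=d+a^{-1}da$. Then $\nabla_t^2=(t^2-t)(a^{-1}da)^2$, and so
\begin{equation}\label{eq:cs}
\CS(a^*d;d)=\sum_{r\ge0}\frac{(-1)^r\,r!}{(2r+1)!\,(2\pi i)^{r+1}}\;\tau\big((a^{-1}da)^{2r+1}\big).
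\end{equation}
This is a closed $\G$-invariant form on $\Mt$, and we write $\cs(a)\in H^{odd}(M;\C)$ for its class. By \eqref{eq:cs}, the class $\cs(a)$ depends only on the map $a$, and not on $\rho$ and $\rho'$. It vanishes if $a$ is flat, and it does not change when $B$ is embedded in a larger finite factor.

We include the proof of the following classical fact.

\begin{lem}\label{lem:add}
If $b\colon\rho\to\rho'$ and $a\colon\rho'\to\rho''$ are smooth, then $\cs(ab)=\cs(a)+\cs(b)$. In particular $\cs(a^{-1})=-\cs(a)$.
\end{lem}

\begin{proof}
On the bundle of $\rho$ put $\nabla_0=d$, $\nabla_1=b^*d$ and $\nabla_2=b^*a^*d$. Their convex combinations define a connection over $\Delta\times M$, where $\Delta$ is a triangle. Its Chern form is closed, so by Stokes' formula its integral along $\partial\Delta$ is exact. That integral is
$$\CS(\nabla_1;\nabla_0)+\CS(\nabla_2;\nabla_1)-\CS(\nabla_2;\nabla_0).$$
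The middle term equals $\CS(a^*d;d)$, since $\tau$ is invariant under conjugation by $b$.
\end{proof}

\subsection{$K$-theory with coefficients}

We use the model of \cite{AAS}. Let $B$ be a $\II$-factor. Then $K^1(M;\R)=K_1(C(M)\otimes B)$, and $K^1(M;\R/\Z)$ is the relative $K_0$-group of $C(M)\to C(M)\otimes B$. The latter is generated by triples $(E,F,c)$, where $E$ and $F$ are vector bundles and $c\colon E\otimes B\to F\otimes B$ is an isomorphism. Addition is direct sum, homotopic triples are identified, and a triple is zero if $c$ comes from an isomorphism $E\to F$. The change of coefficients is
$$q\colon K^1(M;\R)\to K^1(M;\R/\Z),\qquad q[h]=[(\C^n,\C^n,h)].$$

Since $K_0(B)=\R$ and $K_1(B)=0$, the K\"unneth theorem \cite[Thm.~23.1.3]{Bl} gives $K_*(C(M)\otimes B)=K^*(M)\otimes\R$. A unital inclusion of $\II$-factors therefore induces isomorphisms of these groups and, by the five lemma, of the relative groups. The groups defined by different factors are identified in this way. A cycle over a matrix algebra is read in any $\II$-factor containing it.

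The Chern character is the isomorphism $\Ch_\tau\colon K^1(M;\R)\to H^{odd}(M;\R)$ given by
$$\Ch_\tau[h]=\cs(h)\qquad\text{for smooth }h\colon M\to GL_n(B).$$
It is the usual odd Chern character \cite{Ge} tensored with $\R$.

For an isomorphism $w\colon1\to\alpha$ over $B$, put
$$\langle w\rangle=[(E_\alpha,\C^n,w^{-1})]\in K^1(M;\R/\Z).$$
If $w'$ is another one, then $h=w^{-1}w'$ is a map $M\to GL_n(B)$, and
\begin{equation}\label{eq:diff}
\langle w\rangle=\langle w'\rangle+q[w^{-1}w'].
\end{equation}
Indeed, the rotation homotopy from $1\oplus h$ to $h\oplus1$ joins $w'^{-1}\oplus h=(1\oplus h)(w'^{-1}\oplus1)$ to $(h\oplus1)(w'^{-1}\oplus1)=w^{-1}\oplus1$.

\section{An explicit trivialization}\label{sec:triv}

\subsection{Absorbing chains}

By \eqref{eq:w}, a flat bundle that is absorbed by a trivial flat bundle is itself trivial. We shall modify this formula so that each absorption gains triviality over one more piece of $M$.

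\begin{dfn}\label{def:chain}
An \emph{absorbing chain} in a von Neumann algebra $B$ is a sequence of homomorphisms $u_j\colon\G\to U(B)$ and unitaries $s_j\in B$, for $j\ge0$, such that
\begin{itemize}
\item[(a)] $u_j(\G)$ commutes with $u_l(\G)$ and with $s_l$ for all $l>j$;
\item[(b)] $s_j\,u_{j+1}(g)=u_j(g)\,u_{j+1}(g)\,s_j$ for all $g\in\G$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop:triv}
For every absorbing chain there is a smooth map $\psi\colon\Mt\to U(B)$ such that $\psi(gx)=u_0(g)\psi(x)$. In other words, the bundle of $u_0$ is trivial.
\end{prop}

\begin{proof}
Cover $M$ by open sets $V_0,\dots,V_{k-1}$ over which the covering $\Mt\to M$ is trivial. On the preimage of $V_j$ there is a locally constant $\G$-valued map $\gamma_j$ with $\gamma_j(gx)=g\gamma_j(x)$. Choose smooth functions $t_j\colon M\to[0,1]$ such that $t_j=1$ outside a compact subset of $V_j$, and such that at each point of $M$ some $t_j$ vanishes. We view them as $\G$-invariant functions on $\Mt$. Write $s_j=e^{ih_j}$, where $h_j$ is a bounded real Borel function of $s_j$.

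Define $\sigma_j\colon\Mt\to U(B)$ by
$$
\sigma_j(x)=
\begin{cases}
u_j(\gamma)\,u_{j+1}(\gamma)\,e^{it_j(x)h_j}\,u_{j+1}(\gamma)^{-1},\quad\gamma=\gamma_j(x),&\text{if $x$ lies over $V_j$,}\\
s_j&\text{otherwise.}
\end{cases}
$$
By (b), the first expression equals $s_j$ wherever $t_j=1$, so $\sigma_j$ is smooth. Moreover
\begin{equation}\label{eq:sigma}
\sigma_j(gx)=u_j(g)\,u_{j+1}(g)\,\sigma_j(x)\,u_{j+1}(g)^{-1}.
\end{equation}
This follows from (a) over $V_j$, and from (b) elsewhere. Now define smooth maps $\Mt\to U(B)$ by
\begin{equation}\label{eq:rec}
\psi_k=1,\qquad\psi_j=\psi_{j+1}^{-1}\,\sigma_j\,\psi_{j+1}\qquad(j=k-1,\dots,0).
\end{equation}
The values of $\psi_{j+1}$ lie in the von Neumann algebra generated by the $u_l(\G)$ and $s_l$ with $l>j$. By (a), they commute with $u_j(\G)$.

Fix $x\in\Mt$ and choose $m$ with $t_m(x)=0$. On the orbit of $x$ we have $\sigma_m=u_m\circ\gamma_m$. This commutes with $\psi_{m+1}$, so $\psi_m=u_m\circ\gamma_m$ on that orbit. Therefore the identity
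\begin{equation}\label{eq:equiv}
\psi_j(gx)=u_j(g)\,\psi_j(x)\qquad\text{for all }g\in\G
\end{equation}
holds for $j=m$. If it holds for $j+1$, then \eqref{eq:sigma} and (a) give
\begin{align*}
\psi_j(gx)&=\psi_{j+1}(x)^{-1}\,u_{j+1}(g)^{-1}\,\sigma_j(gx)\,u_{j+1}(g)\,\psi_{j+1}(x)\\
&=\psi_{j+1}(x)^{-1}\,u_j(g)\,\sigma_j(x)\,\psi_{j+1}(x)\;=\;u_j(g)\,\psi_j(x).
\end{align*}
So \eqref{eq:equiv} holds for $j=0$. As $x$ was arbitrary, we may take $\psi=\psi_0$.
\end{proof}

\subsection{The factor of translations and shears}

Let $\Lambda$ be a countable dense subgroup of $U_n$ containing $\alpha(\G)$. To be definite, take the group generated by $\alpha(\G)$ and the unitary matrices with entries in $\Q(i)$. Equip the compact group $\Omega=U_n^{\N}=\{(a_0,a_1,\dots)\}$ with its Haar probability measure. For $j\ge0$ and $\lambda\in\Lambda$, consider the following transformations of $\Omega$, which change only the $j$-th coordinate:
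$$\ell_j(\lambda)\colon a_j\mapsto\lambda a_j,\qquad\qquad s_j\colon a_j\mapsto a_{j+1}a_j .$$
They preserve the measure, by left invariance and Fubini's theorem. Let $G$ be the countable group that they generate, and put
$$B=L^\infty(\Omega)\rtimes G .$$
We view $G$ inside $U(B)$, so that $TfT^{-1}=f\circ T^{-1}$ for $T\in G$ and $f\in L^\infty(\Omega)$. Put $u_j(g)=\ell_j(\alpha(g))$ and $u=u_0$, and let $\cE$ be the bundle of $u$. Let $v$ be the coordinate function $a_0$, which is a unitary of $M_n(L^\infty(\Omega))\subset M_n(B)$. The objects $B$, $u$ and $v$ depend only on $\alpha$.

\begin{prop}\label{prop:exist}
\leavevmode
\begin{itemize}
\item[a)] The algebra $B$ is a $\II$-factor.
\item[b)] The unitary $v$ is a flat isomorphism $\C^n\otimes\cE\to E_\alpha\otimes\cE$.
\item[c)] The sequence $(u_j,s_j)$ is an absorbing chain, so \eqref{eq:rec} gives a smooth unitary trivialization $\psi$ of $\cE$.
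\end{itemize}
\end{prop}

\begin{proof}
a) The action is ergodic, since $G$ contains the translations by a dense subgroup of $\Omega$. It is essentially free: each element of $G$ is a real analytic transformation of finitely many coordinates and $U_n$ is connected, so an element other than $1$ fixes only a null set. By the theorem of Murray and von Neumann, an essentially free, ergodic, probability measure preserving action of a countably infinite group gives a $\II$-factor \cite[Sec.~V.7]{Ta}.

b) We have $u(g)vu(g)^{-1}=v\circ u(g)^{-1}=\alpha(g)^{-1}v$. This says that the constant map $v$ is an isomorphism $u\to\alpha u$.

c) The map $u_j(g)$ involves only $a_j$, whereas $u_l(g')$ and $s_l$ involve only $a_l$ and $a_{l+1}$. This proves condition (a) of Definition \ref{def:chain}. Both sides of condition (b) send $(a_j,a_{j+1})$ to $(\alpha(g)a_{j+1}a_j,\ \alpha(g)a_{j+1})$ and fix the other coordinates.
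\end{proof}

This proves part (1) of the theorem. The next remark is not used in the sequel.

\begin{rem}[Arbitrary flat bundles]
Proposition \ref{prop:triv} answers the question of \cite[Rem.~4.2]{AAS} for every $\II$-factor $A$ and every $\rho\colon\G\to U(A)$. Let $H$ be the group of permutations of $\G^{\N}$ generated by the left translations $u_j(g)$ of single coordinates and by the shears $s_j$. As above, they form an absorbing chain in the group von Neumann algebra $LH$. So we obtain $\psi\colon1\to u_0$ with values in $LH$.

In $A\,\overline\otimes\,LH$, both $u_0(g)$ and $\rho(g)u_0(g)$ have trace $0$ for $g\ne1$. Hence $u_0(g)\mapsto\rho(g)u_0(g)$ extends to a trace preserving isomorphism between two von Neumann subalgebras. Any such isomorphism is implemented by a unitary $s$ of a larger $\II$-factor, namely one containing the HNN extension (\cite[Sec.~3]{FV}; see also \cite[Sec.~1.3]{AAS2}). Since $\psi$ commutes with $\rho$, the map $\psi^{-1}s\psi$ trivializes the bundle of $\rho$ over this factor.

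An inclusion of $\II$-factors induces an isomorphism on $K_0(C(M)\otimes\,\cdot\,)$. We thus recover the triviality in $K$-theory of every such bundle \cite[Lem.~4.1]{AAS}, and in particular of the bundle $\cE$ chosen there.
\end{rem}

\section{The class $[\alpha]$ in $K^1(M;\R/\Z)$}\label{sec:class}

\begin{dfn}
With $B$, $v$ and $\psi$ as in Proposition \ref{prop:exist}, put
$$w=\psi^{-1}v\psi\qquad\text{and}\qquad[\alpha]=\langle w\rangle=[(E_\alpha,\C^n,\psi^{-1}v^{-1}\psi)]\in K^1(M;\R/\Z).$$
\end{dfn}

\begin{theorem}[Antonini--Azzali--Skandalis]\label{thm:main}
Let $B'$ be a finite factor and $\cF$ a flat bundle over $M$ with fibre $B'$. Let $\varphi\colon M\times B'\to\cF$ be a trivialization, and let $\theta\colon\C^n\otimes\cF\to E_\alpha\otimes\cF$ be a smooth isomorphism, not necessarily flat. Then the class
$$\cs(\theta)=\big[\CS(\theta^*\nabla_{E_\alpha\otimes\cF};\nabla_{\C^n\otimes\cF})\big]$$
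is real, and
$$[(E_\alpha,\C^n,\varphi^{-1}\theta^{-1}\varphi)]+q\big(\Ch_\tau^{-1}\cs(\theta)\big)=[\alpha].$$
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is smooth. Indeed, a close enough smooth approximation of the section $\varphi$ is joined to it by a segment of trivializations, and this changes the triple only by a homotopy.

Put $w'=\varphi^{-1}\theta\varphi$ and apply Lemma \ref{lem:add} to the composition \eqref{eq:w}. Since $\cs(\varphi)$ depends only on the map $\varphi\colon\Mt\to GL_n(B')$, we get
$$\cs(w')=-\cs(\varphi)+\cs(\theta)+\cs(\varphi)=\cs(\theta).$$
For the same reason $\cs(w)=\cs(v)=0$.

Now regard $w$ and $w'$ as isomorphisms $1\to\alpha$ over the $\II$-factor $B\,\overline\otimes\,B'$. Then
$$\Ch_\tau[w^{-1}w']=\cs(w')-\cs(w)=\cs(\theta).$$
So $\cs(\theta)$ is real, and the required formula is \eqref{eq:diff}.
\end{proof}

We recall the definition of $[\alpha]_{APS}$ from \cite[Sec.~5]{APS}, with the sign conventions of \cite{AAS}. It starts from an integer $N\ge1$ and a smooth isomorphism $\theta\colon\C^n\otimes\C^N\to E_\alpha\otimes\C^N$, that is, an isomorphism $1\to\alpha$ over $M_N(\C)$. The class is the sum of two terms. The first is the image of the class $[(E_\alpha,\C^n,\theta^{-1})]$ with $\Z/N\Z$-coefficients. The second is the image of the real class whose Chern character is $1/N$ times the ordinary transgression class of $\theta$. As $\tau=\frac1N\mathrm{Tr}$ on $M_N(\C)$, this reads
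\begin{equation}\label{eq:APS}
[\alpha]_{APS}=[(E_\alpha,\C^n,\theta^{-1})]+q\big(\Ch_\tau^{-1}\cs(\theta)\big).
\end{equation}

Theorem \ref{thm:main} is part (3) of the statement in the introduction. Parts (2) and (4) are special cases of it.

\begin{cor}
\leavevmode
\begin{itemize}
\item[a)] For all $B'$, $\cF$ and $\varphi$ as in Theorem \ref{thm:main}, and every flat isomorphism $v'\colon\C^n\otimes\cF\to E_\alpha\otimes\cF$, the class of $(E_\alpha,\C^n,\varphi^{-1}v'^{-1}\varphi)$ is $[\alpha]$. In particular, it is independent of all these choices.
\item[b)] We have $[\alpha]=[\alpha]_{APS}$.
\end{itemize}
\end{cor}

\begin{proof}
For a), take $\theta=v'$, so that $\cs(\theta)=0$. For b), take $B'=M_N(\C)$, the product flat bundle $\cF$, $\varphi=1$, and $\theta$ as in \eqref{eq:APS}.
\end{proof}

\end{document}
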